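\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\hspace*{\fill}\rule{4pt}{9pt}\par\addvspace{4mm}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof that weak regularity, strong regularity, and compactness are equivalent

}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\noindent
{\small{\bf Abstract.}
Let a group $G$ act orthogonally on an inner product space and permute a bounded spanning set $R$.
Schrijver showed that three Szemer\'edi-type regularity properties of $(R,G)$ are equivalent to each other,
and to the compactness modulo $G$ of the unit ball of the completion, in the metric
$d_R(x,y)=\sup_{r\in R}|\ip{r}{x-y}|$.

We prove the full theorem by covering the unit ball with $d_R$-balls.
One maximal choice gives the balls, repeated halving gives compactness, and one finite subcover
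gives the strongest regularity property.
The only tools are the Riesz representation theorem and the inequalities of Bessel and H\"older.

}

\section*{1. From very weak regularity to compactness to very strong regularity}

The theorem below is due to Schrijver [5].
It is an abstract form of the relation, found by Lov\'asz and Szegedy [2], between Szemer\'edi's
regularity lemma [6] and compactness (see also [3,\,4]).
We give a shorter proof.
Section 2 says which ideas are borrowed, and which parts of the earlier proofs are no longer needed.

Throughout, $X$ is a real inner product space, $H$ is its completion, and $B(X)$ and $B(H)$ are their
closed unit balls.
We are given a bounded set $R$ whose linear span is $X$, and a group $G$ of orthogonal maps
$x\mapsto x^{\pi}$ of $X$, each mapping $R$ onto $R$.
Write $R_k$ for the set of sums of $k$ terms from $R\cup -R$, with $R_0=\{0\}$, and put
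\begin{equation}
d_R(x,y):=\sup_{r\in R}|\ip{r}{x-y}|\qquad (x,y\in H).
\end{equation}
The action of $G$ extends to $H$, and it preserves $d_R$.
The word `open' always refers to $(B(H),d_R)$.
By the definition of the quotient topology, the orbit space $(B(H),d_R)/G$ is compact precisely when every cover
of $B(H)$ by $G$-stable open sets has a finite subcover.

\vspace{4mm}
\noindent{\bf Theorem 1} (Schrijver [5]){\bf .}
{\it Each of the following four conditions implies the other three.

\smallskip\noindent
{\rm (i) (Very weak regularity.)}
Given $k$, there is a finite $Z\subseteq X$ such that every $x\in R_k$ has
$d_R(x,z^{\pi})\leq 1$ for some $z\in Z$ and $\pi\in G$.

\smallskip\noindent
{\rm (ii) (Weak regularity.)}
Given $\eps>0$, there is a finite $Z\subseteq B(X)$ such that every $x\in B(X)$ admits $z\in Z$ and $\pi\in G$ with
$|\ip{r}{x-z^{\pi}}|<\eps$ for all $r\in R$.

\smallskip\noindent
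{\rm (iii) (Very strong regularity.)}
Given $\eps>0$ and $f:X\to\{1,2,\ldots\}$, there is a finite $Z\subseteq B(X)$ such that every $x\in B(X)$ admits
$z\in Z$ and $\pi\in G$ with
\begin{equation}\label{strong}
\sum_{i=1}^{f(z)}|\ip{r_i}{x-z^{\pi}}|^t\leq\eps(1+\rho),
\qquad
\rho:=\big\|(\|r_1\|^t,\ldots,\|r_{f(z)}\|^t)\big\|_p,
\end{equation}
whenever $r_1,\ldots,r_{f(z)}\in R$ are pairwise orthogonal and $\eps\leq t\leq 2$.
Here $\|.\|_p$ is the $\ell^p$-norm with $p=2/(2-t)$, read as $\infty$ if $t=2$.

\smallskip\noindent
{\rm (iv) (Compactness.)}
The orbit space $(B(H),d_R)/G$ is compact.
}

\vspace{3mm}
\noindent{\bf Proof.}
Fix $c>0$ with $\|r\|^2\leq c$ for all $r\in R$.
For $f\equiv 1$ and $t=1$, the right-hand side of \eqref{strong} is at most $\eps(1+\sqrt{c})$, so (iii) implies (ii).
To get (i) from (ii), take $m>0$ with $R_k\subseteq mB(X)$, apply (ii) with $\eps=1/m$, and multiply $Z$ by $m$.
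Two implications remain.

\medskip
\noindent
(i)$\Rightarrow$(iv):
A {\em ball} is a set $\{x\in B(H)\mid d_R(x,z)\leq\delta\}$ with $z\in X$ and radius $\delta>0$.
The group $G$ permutes the balls of any given radius. We first show:
\begin{equation}\label{net}
\text{for each $\delta>0$, finitely many $G$-orbits of balls of radius $\delta$ cover $B(H)$.}
\end{equation}
Put $s:=\delta/(c+1)$, and let $Z$ be the union of the finite sets given by (i) for $0\leq k\leq 1/(cs^2)$.
For $x\in B(H)$, take the largest $k$ such that some $y\in R_k$ satisfies
\begin{equation}
\|x-sy\|^2\leq 1-kcs^2.
\end{equation}
It exists, since $k=0$ qualifies and no $k>1/(cs^2)$ does.
For $r\in R$ we have $y\pm r\in R_{k+1}$, so by maximality
\begin{equation}
\|x-sy\|^2-cs^2<\|x-sy\mp sr\|^2\leq\|x-sy\|^2\mp 2s\ip{r}{x-sy}+cs^2.
\end{equation}
Hence $d_R(x,sy)\leq cs$.
Also $d_R(sy,sz^{\pi})\leq s$ for some $z\in Z$ and $\pi\in G$.
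So $d_R(x,sz^{\pi})\leq\delta$, which proves \eqref{net}.

Now let $\mathcal U$ be a cover of $B(H)$ by $G$-stable open sets.
Call a subset of $B(H)$ {\em large} if no finite part of $\mathcal U$ covers it, and suppose that $D_0:=B(H)$ is large.
Given a large set $D_{n-1}$, apply \eqref{net} with $\delta=2^{-n}$, and from each of the finitely many orbits pick
a ball meeting $D_{n-1}$, if there is one.
Any members of $\mathcal U$ that cover the picked balls also cover their orbits, and hence $D_{n-1}$.
So one of the picked balls is large. Call it $D_n$, and choose $x_n\in D_{n-1}\cap D_n$.

As $x_n,x_{n+1}\in D_n$, we have $d_R(x_n,x_{n+1})\leq 2^{1-n}$.
So $\ip{r}{x_n}$ converges, uniformly in $r\in R$.
Since $R$ spans $X$, the map $w\mapsto\lim_n\ip{w}{x_n}$ is a linear functional on $X$, of norm at most $1$.
By the Riesz representation theorem it equals $\ip{.}{a}$ for some $a\in B(H)$, and uniformity gives $d_R(x_n,a)\to 0$.
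As the diameters of the $D_n$ tend to $0$, a member of $\mathcal U$ containing $a$ contains some $D_n$.
But $D_n$ is large, a contradiction.

\medskip
\noindent
(iv)$\Rightarrow$(iii):
Increasing $\eps$ weakens (iii), so let $\eps\leq 1$.
For each $y\in B(H)$, choose $z_y\in B(X)$ with $\|y-z_y\|^{\eps}\leq\eps/4$.
The sets
\begin{equation}
U_y:=\{x\in B(H)\mid f(z_y)\,d_R(x,y^{\pi})^{\eps}<\eps/4\text{ for some }\pi\in G\}
\end{equation}
are open and $G$-stable, and $y\in U_y$.
By (iv), finitely many of them cover $B(H)$. Let $Z$ consist of the corresponding points $z_y$.

Each $x\in B(X)$ lies in one of these sets $U_y$, as witnessed by $\pi$, say.
With $z:=z_y$, write $x-z^{\pi}=u+v$, where $u:=x-y^{\pi}$ and $v:=y^{\pi}-z^{\pi}$.
Let $t$, $r_i$ and $\rho$ be as in \eqref{strong}.
Both $d_R(u,0)$ and $\|v\|$ are at most $1$, and $t\geq\eps$. So, first,
\begin{equation}\label{u}
\sum_i|\ip{r_i}{u}|^t\leq f(z)\,d_R(u,0)^{\eps}\leq\eps/4.
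\end{equation}
Second, put $e_i:=r_i/\|r_i\|$, or $e_i:=0$ if $r_i=0$.
H\"older's inequality with exponents $p$ and $2/t$, followed by Bessel's inequality, gives
\begin{equation}\label{v}
\sum_i|\ip{r_i}{v}|^t=\sum_i\|r_i\|^t|\ip{e_i}{v}|^t
\leq\rho\Big(\sum_i\ip{e_i}{v}^2\Big)^{t/2}\leq\rho\|v\|^t\leq\rho\eps/4.
\end{equation}
As $|\alpha+\beta|^t\leq(2\max\{|\alpha|,|\beta|\})^t\leq 4|\alpha|^t+4|\beta|^t$ for real $\alpha,\beta$,
the bounds \eqref{u} and \eqref{v} yield \eqref{strong}.
\bx

\section*{2. Comparison with earlier proofs}

Each of the three devices above is known in another setting.
Our contribution is to combine them so that the auxiliary objects of [5] all disappear.
The applications given in [5] use only the statement of Theorem 1, and we do not repeat them.

\medskip
\noindent
{\bf 1. Steps of fixed length.}
The proof of \eqref{net} is an energy decrement, as in Frieze and Kannan [1].
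The versions in [3,\,4,\,5] subtract $\ip{r}{w}r$ from the current remainder $w$.
This produces arbitrary coefficients, whereas (i) concerns only coefficients $\pm1$.
To bridge the gap, [5] proves that $R_k$ is totally bounded modulo $G$, rescales $R$,
and then transfers total boundedness by rounding to a set $S_k$ of combinations with coefficients in $[-1,1]$.
We use steps of one fixed size, as in the boosting argument of Trevisan, Tulsiani, and Vadhan [8].
The approximant then lies in $sR_k$ and (i) applies to it as it stands, so these three preparations are not needed.

\medskip
\noindent
{\bf 2. Halving.}
In [3,\,4,\,5], compactness is derived by introducing the pseudometric $\inf_{\pi}d_R(x,y^{\pi})$,
identifying its topology with that of the orbit space, proving it complete by means of weak compactness,
and invoking that complete totally bounded spaces are compact.
We apply the classical bisection proof of the Heine--Borel theorem directly to a $G$-stable cover.
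Of the completeness argument we keep the idea of moving each new term close to the previous one by an element of $G$.
No second metric and no weak topology occur.

\medskip
\noindent
{\bf 3. Balls around the intermediate point.}
In [5], the cover used for (iii) consists of sublevel sets of functions $\phi_k$, which are suprema of quotients
over all $t$ and all orthogonal $k$-tuples in $R$.
Their continuity requires a separate estimate on differences of powers.
Our sets $U_y$ are unions of open $d_R$-balls, so there is no continuity to prove.
The point is to centre the ball at $y$ while letting its radius depend on the approximant $z_y$.
This is taken from Lov\'asz and Szegedy [2, Lemma 5.2] and Regts [3, Section 3.3].
It splits $x$ into a structured part $z^{\pi}$, a pseudorandom part $u$, and a small part $v$ (cf.\ Tao [7]).
The last two account for the terms $1$ and $\rho$ in \eqref{strong}.
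The H\"older--Bessel estimate \eqref{v} is the one used in [5].

\section*{References}
{\small
\begin{itemize}
\setlength{\itemsep}{1mm}
\item[{[1]}] A. Frieze, R. Kannan,
Quick approximation to matrices and applications,
{\em Combinatorica} 19 (1999) 175--220.

\item[{[2]}] L. Lov\'asz, B. Szegedy,
Szemer\'edi's lemma for the analyst,
{\em Geometric and Functional Analysis} 17 (2007) 252--270.

\item[{[3]}] G. Regts,
Regularity lemmas in a Banach space setting,
2015. ArXiv \url{http://arxiv.org/abs/1502.04849}

\item[{[4]}] G. Regts, A. Schrijver,
Compact orbit spaces in Hilbert spaces and limits of edge-colouring models,
{\em European Journal of Combinatorics} 52 (2016) 389--395.

\item[{[5]}] A. Schrijver,
Weak and strong regularity, compactness, and approximation of polynomials,
2012. ArXiv \url{http://arxiv.org/abs/1211.3571}

\item[{[6]}] E. Szemer\'edi,
Regular partitions of graphs,
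in: {\em Probl\`emes combinatoires et th\'eorie des graphes} (Orsay, 1976),
CNRS, Paris, 1978, pp. 399--401.

\item[{[7]}] T. Tao,
Structure and randomness in combinatorics,
2007. ArXiv \url{http://arxiv.org/abs/0707.4269}

\item[{[8]}] L. Trevisan, M. Tulsiani, S. Vadhan,
Regularity, boosting, and efficiently simulating every high-entropy distribution,
in: {\em Proceedings of the 24th Annual IEEE Conference on Computational Complexity} (CCC'09),
IEEE, 2009, pp. 126--136.
\end{itemize}
}

\end{document}
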